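# Polynomial and universal factorizing twists for Yangians of all types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Terras constructed rational factorizing $F$-matrices on tensor products of finite-dimensional evaluation modules of $Y(\mathfrak{sl}_2)$. We construct triangular factorizing $F$-matrices for the Yangian of every simple Lie algebra and all simple modules in category $\mathcal O$, and prove that they are polynomial in the spectral parameters. For finite-dimensional modules we determine exactly where they are invertible. We also construct a universal factorizing twist that is rational, up to a scalar, on every pair of finite-dimensional simple modules.

## 1. Introduction

A factorizing $F$-matrix satisfies $F_wR^w=F$ for every permutation $w$ of the sites of a spin chain. The bare equation is solved by $\sum_wR^w$. The real problem is to find a triangular solution that is compatible with the coproduct and puts the generators in an explicit symmetric form.

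Terras [T], extending Maillet and Sanchez de Santos [MS], did this for finite-dimensional evaluation modules of $Y(\mathfrak{sl}_2)$ under a non-intersection condition on the parameters. She proposed three extensions: higher rank, infinite-dimensional modules, and a universal twist obtained by factorizing the diagonal part of the universal $R$-matrix.

**Previous results.**

- Pfeiffer [P] gave formulas uniform over evaluation modules of $Y(\mathfrak{sl}_2)$ and $U_q(\widehat{\mathfrak{sl}}_2)$. Vector representations of $\mathfrak{sl}_n$ were treated in [ABFR, MW]. See [G] for recent computations in type A.
- Stable envelopes give polynomial triangular factorizations on modules with a suitable geometric realization. These include the cohomology of Nakajima varieties [MO], higher spin $\mathfrak{sl}_2$-modules [BZ, YZ], and the critical cohomology of quivers with potential [COZZ].
- For every $\mathfrak g$, Gautam, Toledano Laredo and Wendlandt [GTW] constructed the Gauss decomposition $\mathcal R=\mathcal R^+\mathcal R^0\mathcal R^-$. They showed that $\mathcal R^-$ is a rational twist to the Drinfeld coproduct, which is not cocommutative. Hernandez [H] constructed related rational stable maps for quantum affine algebras.
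- Zhang [Z] gave a conjugation formula for $\mathcal R^\pm$ and estimates for their poles. He expects a Drinfeld–Cartan normalization of them to give the stable envelopes of [COZZ].

**What is new.**

- Theorem A gives an explicit normalization that turns $\mathcal R^-$ into a polynomial factorizing $F$-matrix. It holds in every type and for every simple module in $\mathcal O$. It needs neither a geometric realization nor a semisimple action of the Drinfeld–Cartan subalgebra. Polynomiality is the main point; the other parts follow quickly from [GTW] once the normalization is found.
- Theorem B gives the exact pole set of $\mathcal R^-$ and the exact invertibility locus of $F$. It also shows that no other normalization has a larger locus.
- Theorem C answers Terras's question on a universal twist, for Drinfeld's universal $R$-matrix.

We do not treat quantum affine algebras, and we do not identify $F$ with a geometric stable envelope.

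## 2. Definitions and results

### 2.1. The Yangian

Let $\mathfrak g$ be a complex simple Lie algebra with simple roots $\alpha_i$, $i\in I=\{1,\dots,\operatorname{rk}\mathfrak g\}$. Short roots have squared length $2$. Put $b_{ij}=(\alpha_i,\alpha_j)/2$ and $d_i=b_{ii}$.

We use the conventions of [GTW, §§2–3] with $\hbar=1$. The Yangian $Y=Y^-Y^0Y^+$ is a Hopf algebra with bijective antipode $S$, generated by elements $x^\pm_{i,r}$ and commuting elements $\xi_{i,r}$. Put $\xi_i(u)=1+\sum_r\xi_{i,r}u^{-r-1}$. For a polynomial $\varphi=\sum\varphi_rt^r$, put $x_i^\pm[\varphi]=\sum\varphi_rx^\pm_{i,r}$.

Let $\oint$ denote the coefficient of $u^{-1}$ in the expansion at $u=\infty$. The defining relations give

$$\xi_i(u)\,x_j^\pm[\varphi]\,\xi_i(u)^{-1}=x_j^\pm\Big[\varphi(t)\frac{u-t\pm b_{ij}}{u-t\mp b_{ij}}\Big],\qquad
\big[x_i^+[\varphi],x_j^-[\psi]\big]=\delta_{ij}\oint\varphi(u)\psi(u)\xi_i(u).\tag{1}$$

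The shift automorphism $\tau_z$ sends $\xi_i(u)$ to $\xi_i(u-z)$ and $x_i^\pm[\varphi(t)]$ to $x_i^\pm[\varphi(t+z)]$. Put $V(z)=\tau_z^*V$ and $\Delta_s=(\tau_s\otimes\mathrm{id})\Delta$.

Let $\rho\in\mathfrak h$ satisfy $\alpha_i(\rho)=1$ for all $i$. A linear combination $T$ of the $u^{-2}$-coefficients of the $\log\xi_i(u)$ satisfies

$$[T,x_i^\pm[\varphi]]=\pm x_i^\pm[t\varphi],\qquad \tau_zT=T+z\rho,\qquad \Delta(T)=T\otimes1+1\otimes T-\mathsf r.\tag{2}$$

Here $\mathsf r=\sum_{\alpha>0}\operatorname{ht}(\alpha)\,x^-_\alpha\otimes x^+_\alpha$, where $x_\alpha^\pm$ are dual root vectors of $\mathfrak g$.

### 2.2. Simple modules

Category $\mathcal O$ consists of the modules that are sums of finite-dimensional $\mathfrak h$-weight spaces, with weights in finitely many cones $\lambda-Q_+$.

Let $V\in\mathcal O$ be simple. It has a highest vector $v$, of weight $\lambda$, with
$$\xi_i(u)v=\Psi_i(u)v,\qquad \Psi_i=p_i/q_i,$$
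where $p_i,q_i$ are coprime monic polynomials (rationality is recalled in [GTW, §2]). Write $V_\beta$ for the space of weight $\lambda-\beta$. Only multiples of $v$ are killed by all $x^+_{i,r}$. The Shapovalov form on $V$ is symmetric and nondegenerate; for it, $\xi_{i,r}^\dagger=\xi_{i,r}$ and $(x^\pm_{i,r})^\dagger=x^\mp_{i,r}$.

For $\beta=\sum n_i\alpha_i$, let $\mathbf y$ be a set of variables, $n_i$ of which have *colour* $i$. Let $\Lambda_\beta$ be the ring of polynomials in $\mathbf y$ that are symmetric in each colour. For a word $\mathbf i=(i_1,\dots,i_n)$, give $t_a$ the colour $i_a$, and define $x^-_{\mathbf i}[g]$ linearly in $g$ by
$$x^-_{\mathbf i}[t_1^{r_1}\cdots t_n^{r_n}]=x^-_{i_1,r_1}\cdots x^-_{i_n,r_n}.$$

The coefficient of $u^{-r-1}$ in $\log\frac{u-t-b}{u-t+b}$ is $-2bt^r$ plus terms of lower degree in $t$. The matrix $(b_{ij})$ is invertible. So by (1) there are linear combinations $e_{i,r}$ of coefficients of the $\log\xi_j(u)$ such that

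$$[e_{i,r},x_j^\pm[\varphi]]=\mp\delta_{ij}\,x_j^\pm[t^r\varphi].\tag{3}$$

Subtract from $e_{i,r}$ its eigenvalue on $v$. It then acts on $x^-_{\mathbf i}[g]v$ by multiplying $g$ by $\sum_{a:\,i_a=i}t_a^r$. Hence $V_\beta$ is a $\Lambda_\beta$-module, with
$$f\cdot x^-_{\mathbf i}[g]v=x^-_{\mathbf i}[fg]v.$$
This is a form of the Baxter polynomiality of Frenkel and Hernandez; see [GW].

Decompose $V_\beta$ into generalized eigenspaces $V_{\mathbf c}$ of $\Lambda_\beta$, indexed by coloured multisets $\mathbf c$ of complex numbers. Say that $\mathbf c$ *occurs* if $V_{\mathbf c}\ne0$.

On each weight space, the kernel of $\varphi\mapsto x_i^\pm[\varphi]$ is a nonzero ideal, by (2). The Chinese remainder theorem therefore gives $x_i^\pm[\varphi]=\sum_cx^\pm_{i,c}[\varphi]$, where the $c$-th term depends on a finite jet of $\varphi$ at $c$. By (3), $x^-_{i,c}$ maps $V_{\mathbf c}$ to $V_{\mathbf c\cup c}$, with $c$ of colour $i$. Its adjoint is $x^+_{i,c}$.

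Let $\sigma_i(V)=\{c:x^-_{i,c}\neq0\}$. Since $V=Y^-v$, this is also the set of entries of colour $i$ in the multisets that occur. For finite-dimensional $V$ it is the $i$-th set of poles, computed explicitly from the Drinfeld polynomials in [GW]. Put
$$Z_i(V)=\sigma_i(V)\ \cup\ \{\text{roots of }p_iq_i\}\ \cup\bigcup_{j:\,b_{ij}\ne0}\big(\sigma_j(V)\pm b_{ij}\big).$$

Define
$$\zeta_{ii}(u)=\frac{u+d_i}{u},\qquad
\zeta_{ij}(u)=\begin{cases}\operatorname{sgn}(j-i)\,(u+b_{ij})&\text{if }b_{ij}<0,\\ 1&\text{if }b_{ij}=0.\end{cases}$$
In all cases $\zeta_{ij}(u)/\zeta_{ji}(-u)=(u+b_{ij})/(u-b_{ij})$.

For variables $y,y'$ of colours $i,j$, write $p(y)=p_i(y)$ and $\zeta(y,y')=\zeta_{ij}(y-y')$, and similarly for other families indexed by colours. A set in place of a variable means the product over that set. Taking $u$ of colour $i$, relation (1) gives on $V_\beta$

$$\xi_i(u)=\frac{A_i(u)}{D_i(u)},\qquad A_i(u)=p_i(u)\,\zeta(\mathbf y,u),\qquad D_i(u)=q_i(u)\,\zeta(u,\mathbf y).\tag{4}$$

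### 2.3. The $F$-matrix

Consider $\mathbf V=V_1(z_1)\otimes\dots\otimes V_N(z_N)$ with $V_k\in\mathcal O$, and write $\Delta(a)$ for the action of $a\in Y$. We work on one total weight space at a time, so all matrices are finite. A superscript $(k)$ refers to the shifted module $V_k(z_k)$.

The *blocks* are the joint eigenspaces of the $\rho^{(k)}$. A weight-preserving operator is *strictly triangular* if it strictly increases the eigenvalue of $\sum_kk\rho^{(k)}$. By (2),
$$\Delta(T)=\Theta-\mathbf r,\qquad \Theta=\sum_kT^{(k)},\qquad \mathbf r=\sum_{k<l}\mathsf r_{kl},$$
and $\mathbf r$ is strictly triangular. The next lemma is the recursion of [GTW], written for $N$ sites.

**Lemma 1.** *There is a unique weight-preserving operator $J$ with block-diagonal part $1$ such that $J\Delta(T)=\Theta J$. It is rational in the differences $z_k-z_l$, and $J-1$ is strictly triangular. Uniqueness holds over any extension of the field of rational functions.*

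*Proof.* Eigenvalues of $\Theta$ on distinct blocks differ by nonconstant affine functions of the $z_k-z_l$. So $\operatorname{ad}\Theta$ is invertible on maps between distinct blocks. The equation reads $[\Theta,J]=-J\mathbf r$. It is solved by the finite sum
$$J=\sum_{m\ge0}\mathcal L^m(1),\qquad \mathcal L(M)=-(\operatorname{ad}\Theta)^{-1}(M\mathbf r).$$
If $J'$ is another solution, then $J'J^{-1}$ commutes with $\Theta$ and so is block diagonal. It therefore equals the block-diagonal part of $J'$, which is $1$. ∎

Now let the $V_k$ be simple. Let $\mathbf y_k$ be the variables of $V_k(z_k)$; they are those of $V_k$ shifted by $z_k$. Define

$$\boxed{\,F=EJ,\qquad E=\prod_{k<l}E_{kl},\qquad E_{kl}=q^{(l)}(\mathbf y_k)\;p^{(k)}(\mathbf y_l)\;\zeta(\mathbf y_k,\mathbf y_l).\,}\tag{5}$$

The factor $E$ is modelled on the Euler classes that normalize stable envelopes [MO, BZ, COZZ].

The numerator and denominator of $E_{kl}$ have eigenvalues that are products of factors $\pm(z_k-z_l)+\text{const}$. So $E$ is well defined and invertible over $\mathbb C(z)$. For the same reason, $x_i^{\pm(k)}[\psi]$ makes sense when $\psi$ contains factors $A_i^{(l)}(t)^{\pm1}$ or $D_i^{(l)}(t)^{\pm1}$ with $l\neq k$. One inverts modulo the ideal on which $x_i^{\pm(k)}[\,\cdot\,]$ vanishes.

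For $w\in\mathfrak S_N$, let $\Delta_w,J_w,E_w,F_w$ be the same objects on the same space, with the sites taken in the order $w(1),\dots,w(N)$. The subscript $\mathrm{op}$ denotes the reversed order.

Let $R^w$ be the intertwiner from $\Delta$ to $\Delta_w$ that fixes the product $\Omega$ of the highest vectors. Section 3 shows that it exists and is unique. For finite-dimensional modules it is therefore the usual product of normalized $R$-matrices.

Our non-intersection condition on $z\in\mathbb C^N$ is

$$\big(z_k+\sigma_i(V_k)\big)\cap\big(z_l+Z_i(V_l)\big)=\emptyset\qquad\text{for all }i\in I,\ k\ne l.\tag{NI}$$

Call $z$ *generic* if (NI) holds, $\prod_kp_i^{(k)}$ and $\prod_kq_i^{(k)}$ are coprime for each $i$, and $\Theta$ has disjoint spectra on distinct blocks of each weight space. This excludes countably many hyperplanes in the coordinates $s_k=z_k-z_{k+1}$.

### 2.4. Results

**Theorem A.** *Let $\mathfrak g$ be any simple Lie algebra and let $V_1,\dots,V_N\in\mathcal O$ be simple.*

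1. *We have $F_wR^w=F$ for all $w\in\mathfrak S_N$. In the $F$-basis the generators take the symmetric form*
$$\begin{aligned}
F\Delta(\xi_i(u))F^{-1}&=\prod_k\xi_i^{(k)}(u),\\
F\Delta(x_i^-[\varphi])F^{-1}&=\sum_kx_i^{-(k)}\Big[\varphi\prod_{l\ne k}A_i^{(l)}\Big],\\
F\Delta(x_i^+[\varphi])F^{-1}&=\sum_kx_i^{+(k)}\Big[\varphi\Big/\prod_{l\ne k}D_i^{(l)}\Big].
\end{aligned}\tag{6}$$
2. *For generic $z$, the modules $U=\bigotimes_{a\le k}V_a(z_a)$ and $U'=\bigotimes_{a>k}V_a(z_a)$ are simple, and the cocycle identity holds:*
$$F=(F_{1\dots k}\otimes F_{k+1\dots N})\,F_{U,U'}.$$
3. *Every matrix entry of $F$ is a polynomial in $z_1,\dots,z_N$.*
4. *The inverse is $F^{-1}=F_{\mathrm{op}}^\dagger\,(EE_{\mathrm{op}})^{-1}$, where the adjoint refers to the product of the Shapovalov forms.*

**Theorem B.** *Let the $V_k$ be simple and finite-dimensional, and let $z\in\mathbb C^N$.*

1. *$J$ is regular at $z$ if and only if, for each $i$, the sets $z_k+\sigma_i(V_k)$ are pairwise disjoint.*
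2. *The following are equivalent.*
   - *(a) All $F_w(z)$ are invertible.*
   - *(b) Condition* (NI) *holds.*
   - *(c) $\mathbf V$ is simple at $z$, and the disjointness condition in part 1 holds.*
   - *(d) There are rational matrices $G_w$, regular and invertible at $z$, with $G_wR^w=G_{\mathrm{id}}$, such that $G_w$ is block triangular for the order $w$ and $G_w\Delta_w(T)G_w^{-1}$ is block diagonal.*

**Theorem C.** *Let $\mathcal R(s)=\mathcal R^+(s)\mathcal R^0(s)\mathcal R^-(s)$ be Drinfeld's universal $R$-matrix. There is a unique $\mathcal Q(s)\in1+s^{-1}(Y^0\otimes Y^0)[[s^{-1}]]$ with*
$$\mathcal Q(s)\,\mathcal Q(s+\tfrac12)=\mathcal R^0(s).$$
*The element $\mathcal F(s)=\mathcal Q(s)\mathcal R^-(s)\in(Y\otimes Y)[[s^{-1}]]$ has the following properties.*

1. *$\mathcal R(s)=\mathcal F_{21}(-s)^{-1}\mathcal F(s)$.*
2. *It is a cocycle in the following sense. On any three finite-dimensional modules, the products*
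$$\mathcal F_{12}(s_1)\,(\Delta_{s_1}\otimes\mathrm{id})\mathcal F(s_2)\qquad\text{and}\qquad\mathcal F_{23}(s_2)\,(\mathrm{id}\otimes\Delta_{s_2})\mathcal F(s_1+s_2)$$
*are the formal expansions, for $s_2\gg s_1\gg1$ and $s_1\gg s_2\gg1$ respectively, of the single expression*
$$\mathcal Q_{12}(s_1)\,\mathcal Q_{13}(s_1+s_2)\,\mathcal Q_{23}(s_2)\,J(s_1+s_2,s_2,0).$$
3. *On any two finite-dimensional simple modules, $\mathcal F(s)$ is a scalar series times a rational function of $s$, given explicitly by* (12) *below.*

The obvious choice $(\mathcal R^0)^{1/2}$ in place of $\mathcal Q$ fails part 3. On $\mathbb C^2\otimes\mathbb C^2$, two of its eigenvalues have ratio $\sqrt{s/(s+1)}$.

**Comparison with [T].** Take $\mathfrak{sl}_2$, $\eta=1$, spin $\ell$ and inhomogeneity $\delta$. Then $p(u)=u-\delta+\ell$, $q(u)=u-\delta-\ell$ and $D(u)=u-\delta-S^z$. Terras's matrix is $\prod_{k\ne l}p^{(l)}(\mathbf y_k)^{-1}\,F$, and (NI) is her non-intersection condition. For two spins $\frac12$ and $s=z_1-z_2$, in the basis $v_-\otimes v_+,\ v_+\otimes v_-$,
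$$F=\begin{pmatrix}s&1\\0&1-s\end{pmatrix},\qquad F_{\mathrm{op}}=\begin{pmatrix}s+1&0\\1&-s\end{pmatrix},\qquad F_{\mathrm{op}}^{-1}F=\frac1{s+1}\begin{pmatrix}s&1\\1&s\end{pmatrix}.$$

## 3. Factorization, cocycle identity and inverse

The iterated Drinfeld coproduct is given by $\Delta^D(\xi_i(u))=\prod_k\xi_i^{(k)}(u)$ and

$$\Delta^D(x_i^-[\varphi])=\sum_kx_i^{-(k)}\Big[\varphi\prod_{l>k}\xi_i^{(l)}\Big],\qquad
\Delta^D(x_i^+[\varphi])=\sum_kx_i^{+(k)}\Big[\varphi\prod_{l<k}\xi_i^{(l)}\Big].\tag{7}$$

Note that $\Delta^D(T)=\Theta$. Let $\Delta_s^D$ denote the case $N=2$, $z=(s,0)$, expanded at $s=\infty$.

**Fact 1** [GTW, Theorem 4.1]. *The series $\mathcal R^-(s)\in(Y^-\otimes Y^+)[[s^{-1}]]$ is $1$ plus terms of weight $(-\beta,\beta)$ with $\beta>0$. It satisfies $\mathcal R^-(s)\Delta_s(a)=\Delta^D_s(a)\mathcal R^-(s)$ for all $a\in Y$.*

By Lemma 1, on any two modules in $\mathcal O$ the series $\mathcal R^-(s)$ is the expansion of $J(s,0)$. Hence $J\Delta(a)J^{-1}=\Delta^D(a)$ when $N=2$.

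For general $N$ and generic $z$, with $U,U'$ as in Theorem A(2), we have

$$J=(J_{1\dots k}\otimes J_{k+1\dots N})\,J_{U,U'}.\tag{8}$$

Indeed, the right side conjugates $\Delta(T)$ to $\Theta$. Its part preserving the eigenvalue of $\rho$ on $U$ is $J_{1\dots k}\otimes J_{k+1\dots N}$, so its block-diagonal part is $1$. The uniqueness argument of Lemma 1 gives (8). By (8) and induction on $N$, we get $J\Delta(a)J^{-1}=\Delta^D(a)$ for all $N$.

**Lemma 2.** *Suppose $z$ satisfies* (NI). *Then all $E_w$ are regular and invertible at $z$. The action $\Delta^D$ is regular at $z$ and defines a simple module of highest weight $\prod_k\Psi^{(k)}$, whose variables are $\mathbf y_1\cup\dots\cup\mathbf y_N$.*

*Proof.* By (NI), no linear factor in the numerator or denominator of $E_{kl}$ vanishes on multisets that occur. Likewise $\xi_i^{(l)}(t)$ is regular and invertible at each point of $z_k+\sigma_i(V_k)$ for $k\ne l$. This gives the regularity and invertibility statements. The relations of $Y$ hold at $z$ by continuity.

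Suppose a weight vector is killed by all $\Delta^D(x_i^+[\varphi])$. The sets $z_k+\sigma_i(V_k)$ are disjoint. By the Chinese remainder theorem, the vector is killed by each summand $x_i^{+(k)}[\varphi\prod_{l<k}\xi_i^{(l)}]$ separately.

This remains true when $\varphi$ has coefficients in the rings $\Lambda$ of the other sites. So we can cancel the invertible factor $\prod_{l<k}\xi_i^{(l)}$. The vector is then killed by every $x^{+(k)}_{i,r}$ and is a multiple of $\Omega$. Hence every nonzero submodule contains $\Omega$.

The same argument shows that a covector killed by all $\Delta^D(x_i^-[\varphi])$ vanishes on every weight space except the top one. Hence $\Omega$ generates the module, which is therefore simple.

The statement about variables holds because $\log\xi_i(u)$, and hence $e_{i,r}$, is additive under $\Delta^D$. ∎

**Proof of Theorem A(1).** Adding a variable $t$ of colour $i$ to $\mathbf y_k$ multiplies the function $E$ by
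$$m_k(t)=\prod_{l<k}A_i^{(l)}(t)\prod_{l>k}D_i^{(l)}(t).$$
By (3), it follows that $E\,x_i^{\pm(k)}[\psi]\,E^{-1}=x_i^{\pm(k)}[\psi\,m_k^{\mp1}]$. Applying this to (7) and using $\xi_i=A_i/D_i$ gives (6).

The right sides of (6) do not depend on the order of the sites. So $F_w^{-1}F$ intertwines $\Delta$ with $\Delta_w$, and it fixes $\Omega$. By Lemma 2, $\Omega$ generates $\mathbf V$ for generic $z$, so such an intertwiner is unique. Thus $R^w=F_w^{-1}F$. ∎

**Proof of Theorem A(2).** By Lemma 2, $U$ and $U'$ are simple. Their polynomials $p,q$ are the products of those of their factors. Conjugation by $J_{1\dots k}\otimes J_{k+1\dots N}$ therefore takes $E_{U,U'}$ to $\prod_{a\le k<b}E_{ab}$. Multiplying (8) on the left by $E$ gives the claim. ∎

**Proof of Theorem A(4).** We have $\Theta^\dagger=\Theta$ and $\mathbf r^\dagger=\mathbf r_{\mathrm{op}}$. So $(J^\dagger)^{-1}$ satisfies the conditions defining $J_{\mathrm{op}}$, and $J_{\mathrm{op}}^\dagger=J^{-1}$. The operator $E_{\mathrm{op}}$ is self-adjoint. Hence $FF_{\mathrm{op}}^\dagger=EJJ^{-1}E_{\mathrm{op}}=EE_{\mathrm{op}}$. ∎

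## 4. Polynomiality

For a word $\mathbf i$ of weight $\beta$ and a polynomial $g$, put
$$\operatorname{sh}(\mathbf i,g)=\operatorname{Sym}\Big(g\prod_{a<b}\zeta(t_b,t_a)\Big),$$
where $\operatorname{Sym}$ sums over all colour-preserving bijections from the $t_a$ to $\mathbf y$. This function is symmetric and has at most simple poles, on the diagonals of equal colour. It is therefore a polynomial, and lies in $\Lambda_\beta$.

The next lemma is a standard argument with Feigin–Odesskii shuffle algebras. Compare Neguţ's description of simple modules for quantum loop algebras [N].

**Lemma 3.** *Let $V\in\mathcal O$ be simple.*

*(a) $x_i^-[q_i\varphi]v=0$ for every polynomial $\varphi$.*

*(b) There is an ideal $N_\beta\subset\Lambda_\beta$ such that $x^-_{\mathbf i}[g]v\mapsto\operatorname{sh}(\mathbf i,g)$ defines a $\Lambda_\beta$-linear embedding of $V_\beta$ in $\widetilde V_\beta:=\Lambda_\beta/N_\beta$.*

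*Proof.* (a) By (1), $x^+_{j,r}x_i^-[q_i\varphi]v=\delta_{ij}\big(\oint u^r\varphi(u)p_i(u)\big)v=0$. Now use simplicity.

(b) By (1),
$$x^+_{j,r}\,x^-_{\mathbf i}[g]v=\sum_{a:\,i_a=j}x^-_{\mathbf i\setminus a}[g_a]v,\qquad
g_a=\oint u^r\Psi_j(u)\,g|_{t_a=u}\prod_{b>a}\frac{\zeta(t_b,u)}{\zeta(u,t_b)}.$$
Setting $t_a=u$, we have the identity
$$\prod_{b>a}\frac{\zeta(t_b,u)}{\zeta(u,t_b)}\prod_{\substack{c<b\\ b,c\ne a}}\zeta(t_b,t_c)=\frac{\prod_{c<b}\zeta(t_b,t_c)}{\prod_{b\ne a}\zeta(u,t_b)}.$$
Therefore, with $\mathbf y$ the variables of weight $\beta-\alpha_j$,

$$\sum_{a:\,i_a=j}\operatorname{sh}(\mathbf i\setminus a,g_a)=\oint u^r\Psi_j(u)\,\frac{\operatorname{sh}(\mathbf i,g)(\mathbf y\cup u)}{\zeta(u,\mathbf y)}.\tag{9}$$

We claim that $\sum_{\mathbf i}\operatorname{sh}(\mathbf i,g_{\mathbf i})=0$ implies $\sum_{\mathbf i}x^-_{\mathbf i}[g_{\mathbf i}]v=0$. This is clear for $\beta=0$. For $\beta\ne0$, formula (9) and induction on the height of $\beta$ show that every $x^+_{j,r}$ kills this vector. So it is zero.

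The image of $\operatorname{sh}$ is an ideal of $\Lambda_\beta$. By the claim, it maps $\Lambda_\beta$-linearly onto $V_\beta$. Take $N_\beta$ to be the kernel. ∎

**Proof of Theorem A(3).** First take two sites $V(s)\otimes V'$, with highest vectors $v,v'$. The symbols $p,\mathbf y$ refer to $V(s)$, and $p',q',\mathbf y'$ refer to $V'$.

*Step 1: a spanning set over $\mathbb C[s]$.* For $m\in V[s]$ and $a\in Y$, the antipode axiom gives
$$m\otimes av'=\sum\Delta(a_{(2)})\big(S^{-1}(a_{(1)})m\otimes v'\big).$$
Hence $(V\otimes V')[s]=\Delta(Y)(V[s]\otimes v')$.

The operator $J$ fixes $V\otimes v'$ pointwise. So by (7), $\Delta(Y^0)$ and $\Delta(Y^+)$ preserve the $\mathbb C(s)$-span of $V\otimes v'$. They act polynomially in $s$, so they preserve $V[s]\otimes v'$.

Since $Y=Y^-Y^0Y^+$, the module $(V\otimes V')[s]$ is spanned over $\mathbb C[s]$ by the vectors
$$\Delta\big(x^-_{(i_1,\dots,i_n)}[g_1]\big)\Big(x^-_{(i_{n+1},\dots,i_L)}[g_2]v\otimes v'\Big).$$
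It suffices to show that $F$ sends each of them to a polynomial vector.

*Step 2: the image.* Put $\mathbf i=(i_1,\dots,i_L)$ and $g=g_1(t_1,\dots,t_n)\,g_2(t_{n+1},\dots,t_L)$.

For $B\subset\{1,\dots,L\}$, apply the subword indexed by $B$ to $v'$ and the complementary subword to $v$. Write $\langle h\rangle_B$ for the resulting vector with joint argument $h(t_1,\dots,t_L)$. Let $\zeta_B$ be the product of $\zeta(t_b,t_a)$ over the pairs $a<b$ with exactly one member in $B$.

On $V\otimes v'$, the operator $F$ acts as $q'(\mathbf y)$. Applying (6) $n$ times shows that the image of our vector is

$$\Phi=\sum_{B\subset\{1,\dots,n\}}\Big\langle g\;\,p'(t_{\{1,\dots,n\}\setminus B})\;p(t_B)\;q'(t_{>n})\;\zeta_B\Big\rangle_B.\tag{10}$$

From now on we consider only the component in a fixed $V_\beta\otimes V'_\gamma$.

Let $\mathfrak d=\prod(y-y')$, the product over pairs $y\in\mathbf y$, $y'\in\mathbf y'$ of equal colour. It clears the denominators of every $\zeta_B$. In the unshifted variables, $\mathfrak d$ is a monic polynomial in $s$ over $\Lambda_\beta\otimes\Lambda_\gamma$. It therefore acts injectively on $\widetilde V_\beta\otimes\widetilde V'_\gamma\otimes\mathbb C(s)$. So we may apply Lemma 3 to arguments containing $\zeta_B$, by multiplying by $\mathfrak d$ and then cancelling it.

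*Step 3: cancellation of the poles.* For $\varepsilon\in\mathbb C$, put $\pi_i=p_i'+\varepsilon$. Let $\Phi_\varepsilon$ be the expression (10) with $p'$ replaced by $\pi$, the modules being unchanged. Put
$$G=g\,\pi(t_{\le n})\,q'(t_{>n}),$$
which does not depend on $B$. The operators $\pi(\mathbf y')$ and $p(\mathbf y')$ act on $\langle h\rangle_B$ by multiplying $h$ by $\pi(t_B)$ and $p(t_B)$. Hence
$$\pi(\mathbf y')\,\Phi_\varepsilon=p(\mathbf y')\sum_{B\subset\{1,\dots,n\}}\langle G\,\zeta_B\rangle_B.$$

The sum can be extended to all $B\subset\{1,\dots,L\}$. Indeed, suppose $b=\max B>n$. Then the $b$-th letter acts directly on $v'$, and $G$ contains the factor $q'(t_b)$. So the term vanishes by Lemma 3(a).

Now apply the embeddings of Lemma 3(b). A colour-preserving bijection from $\{t_1,\dots,t_L\}$ to $\mathbf y\cup\mathbf y'$ is the same as a choice of $B$ together with a bijection for each part. The embeddings supply exactly the factors $\zeta(t_b,t_a)$ missing from $\zeta_B$. So the image of $\pi(\mathbf y')\Phi_\varepsilon$ is the class of
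$$p(\mathbf y')\,\operatorname{sh}(\mathbf i,G)(\mathbf y\cup\mathbf y').$$
This is a polynomial in $s$ and the unshifted variables. The embeddings do not depend on $s$. Therefore $\pi(\mathbf y')\Phi_\varepsilon\in(V_\beta\otimes V'_\gamma)[s]$.

The operator $\pi(\mathbf y')$ on $V'_\gamma$ is independent of $s$, and it is invertible for all but finitely many $\varepsilon$. For those $\varepsilon$, the vector $\Phi_\varepsilon$ is polynomial in $s$. Since $\Phi_\varepsilon$ is a polynomial in $\varepsilon$, interpolation shows that $\Phi_0=\Phi$ is polynomial in $s$. This proves the case $N=2$.

*Step 4: $N$ sites.* The entries of $F$ are rational functions of $s_1,\dots,s_{N-1}$. Fix $k$, and fix the $s_j$ with $j\neq k$ outside a suitable countable union of hyperplanes. Then $z$ is generic for all but countably many $s_k$.

By Theorem A(2) and the two-site case, $F$ is polynomial in $s_k$ on this line. Such choices of the other coordinates are Zariski dense. So the reduced denominator of each entry has degree zero in $s_k$. This holds for every $k$, so each entry is a polynomial. ∎

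## 5. Proof of Theorem B

**Part 1, sufficiency.** Suppose the sets $z_k+\sigma_i(V_k)$ are disjoint for each $i$. Then a tuple of occurring multisets $(\mathbf c_1,\dots,\mathbf c_N)$ is determined by the union of the $z_k+\mathbf c_k$. It is therefore determined by the coloured power sums of that union.

There are finitely many such tuples. So some linear combination $C$ of the $e_{i,r}$ has the property that $C_0=\sum_kC^{(k)}$ has disjoint spectra on distinct blocks at $z$.

We have $J\Delta(C)=C_0J$, that is,
$$[C_0,J]=J\,(\Delta(C)-C_0).$$
Here $\Delta(C)-C_0$ is strictly triangular and polynomial in the parameters. Solving this equation recursively, as in Lemma 1, shows that $J$ is regular at $z$.

**Part 1, necessity.** First consider $V(s)\otimes V'$. By (2) and Lemma 1, the component of $J$ of weight $(-\alpha_i,\alpha_i)$ is
$$(x_i^-\otimes x_i^+)\Big[\frac1{s+t-t'}\Big],$$
where the operators act in the unshifted modules.

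Let $c\in\sigma_i(V)$ and $c'\in\sigma_i(V')$. Choose $\mathbf c,\mathbf c'$ such that $x^-_{i,c}$ is nonzero on $V_{\mathbf c}$ and $x^+_{i,c'}$ is nonzero on $V'_{\mathbf c'\cup c'}$. The component of $J$ from $V_{\mathbf c}\otimes V'_{\mathbf c'\cup c'}$ to $V_{\mathbf c\cup c}\otimes V'_{\mathbf c'}$ is
$$\sum_{m,m'\ge0}(-1)^m\binom{m+m'}m\frac{x^-_{i,c}[(t-c)^m]\otimes x^+_{i,c'}[(t'-c')^{m'}]}{(s+c-c')^{m+m'+1}}.$$
Take $m$ and $m'$ maximal such that the two tensor factors are nonzero. That term is the only one of highest pole order. So $J$ has a pole at $s=c'-c$.

For $N$ sites, consider a hyperplane $z_k+c=z_l+c'$ with $k<l$, $c\in\sigma_i(V_k)$ and $c'\in\sigma_i(V_l)$. The lines in the direction $s_k$ used in Step 4 meet it in a Zariski dense set. On such a line (8) holds, and its first factor is constant and invertible.

By Lemma 2, $\sigma_i(U)$ and $\sigma_i(U')$ are the unions of the shifted sets of their factors. So by the two-site case, $J$ has a pole where the line meets the hyperplane. The set where $J$ is not regular is Zariski closed, so it contains the whole hyperplane.

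**Part 2.** We use the auxiliary condition

$$(*)\qquad\text{all $J_w$ and all $R^w$ are regular and invertible at $z$.}$$

*(b) implies (a) and (c).* By Lemma 2, $\det F_w=\det E_w$ is nonzero at $z$. Condition (NI) includes the disjointness condition. By part 1, $J(z)$ is then an isomorphism from $\mathbf V$ to the simple module of Lemma 2.

*(a) implies (d).* Take $G_w=F_w$, which is regular by Theorem A(3).

*(d) implies $(*)$.* Let $C_w$ be the block-diagonal part of $G_w$. It is regular and invertible at $z$. The unitriangular operator $C_w^{-1}G_w$ conjugates $\Delta_w(T)$ to a block-diagonal operator, which must be $\Theta$. So $C_w^{-1}G_w=J_w$ by Lemma 1. Also $R^w=G_w^{-1}G_{\mathrm{id}}$.

*(c) implies $(*)$.* The $J_w$ are regular by part 1, and they are unipotent. At $z$, every reordering of $\mathbf V$ has the simple module of highest weight $\prod_k\Psi^{(k)}$ as a subquotient. By dimension, every reordering is simple.

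Choose $a_1,\dots,a_d\in Y$ such that the vectors $\Delta(a_j)\Omega$ form a basis at $z$. The operator $R^w$ sends them to the $\Delta_w(a_j)\Omega$, so it is regular at $z$. The same argument applies to its inverse.

*$(*)$ implies (b).* The sets $z_k+\sigma_i(V_k)$ are disjoint by part 1. The operators $E_w^{-1}E=J_wR^wJ^{-1}$ are regular and invertible at $z$. Comparing two orders that differ by exchanging adjacent sites $k$ and $l$ shows that $E_{kl}/E_{lk}$ is regular and invertible at $z$.

Let $\mu(\mathbf c,\mathbf c')$ be its eigenvalue on $(V_k)_{\mathbf c}\otimes(V_l)_{\mathbf c'}$. It is regular and nonzero at $z$. Let $\xi_i^{\mathbf c'}(u)$ be the eigenvalue of $\xi_i(u)$ on $(V_l)_{\mathbf c'}$.

For $c\in\sigma_i(V_k)$, choose $\mathbf c$ such that both $\mathbf c$ and $\mathbf c\cup c$ occur. By (4) and (5),
$$\frac{\mu(\mathbf c,\mathbf c')}{\mu(\mathbf c\cup c,\mathbf c')}=\xi_i^{\mathbf c'}(c+z_k-z_l).$$
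So $c+z_k-z_l$ is neither a zero nor a pole of any $\xi_i^{\mathbf c'}$.

Taking $\mathbf c'=\emptyset$ excludes the roots of the polynomials $p_i,q_i$ of $V_l$. For $c'\in\sigma_j(V_l)$, the function $(u-c'-b_{ij})/(u-c'+b_{ij})$ is a ratio of two eigenvalues of $\xi_i(u)$ on $V_l$. This excludes the points $c'\pm b_{ij}$ when $b_{ij}\ne0$. Hence (NI) holds. ∎

## 6. Proof of Theorem C

**Fact 2** [GTW, §§6–7]. *Drinfeld's $R$-matrix conjugates $\Delta_s$ to $(\tau_s\otimes\mathrm{id})\Delta^{\mathrm{op}}$, and*
$$\mathcal R(s)=\mathcal R^-_{21}(-s)^{-1}\,\mathcal R^0(s)\,\mathcal R^-(s).$$
*The factor $\mathcal R^0(s)$ lies in $1+s^{-1}(Y^0\otimes Y^0)[[s^{-1}]]$. It satisfies $\mathcal R^0_{21}(-s)=\mathcal R^0(s)^{-1}$ and*

$$(\Delta^D_a\otimes\mathrm{id})\mathcal R^0(s)=\mathcal R^0_{13}(s+a)\mathcal R^0_{23}(s),\qquad
(\mathrm{id}\otimes\Delta^D_a)\mathcal R^0(s)=\mathcal R^0_{13}(s)\mathcal R^0_{12}(s-a).\tag{11}$$

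Let $\mathcal A$ be any commutative $\mathbb C$-algebra. The operator $1+e^{\partial_s/2}$ is invertible on $s^{-1}\mathcal A[[s^{-1}]]$. Taking logarithms, for each $h\in1+s^{-1}\mathcal A[[s^{-1}]]$ the equation $f(s)f(s+\frac12)=h(s)$ has exactly one solution $f\in1+s^{-1}\mathcal A[[s^{-1}]]$. In particular $\mathcal Q$ exists and is unique:
$$\mathcal Q(s)=\exp\Big((1+e^{\partial_s/2})^{-1}\log\mathcal R^0(s)\Big).$$

**Part 1.** Put $\mathcal Q'(s)=\mathcal Q_{21}(\frac12-s)^{-1}$. Then
$$\mathcal Q'(s)\mathcal Q'(s+\tfrac12)=\mathcal R^0_{21}(-s)^{-1}=\mathcal R^0(s).$$
By uniqueness $\mathcal Q'=\mathcal Q$, which says that $\mathcal Q_{21}(-s)^{-1}=\mathcal Q(s+\frac12)$. Therefore
$$\mathcal F_{21}(-s)^{-1}\mathcal F(s)=\mathcal R^-_{21}(-s)^{-1}\,\mathcal Q(s+\tfrac12)\mathcal Q(s)\,\mathcal R^-(s)=\mathcal R(s).$$

**Part 2.** By uniqueness, (11) also holds with $\mathcal Q$ in place of $\mathcal R^0$. Together with Fact 1, this shows that the first product equals
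$$\mathcal Q_{12}(s_1)\mathcal Q_{13}(s_1+s_2)\mathcal Q_{23}(s_2)\cdot\mathcal R^-_{12}(s_1)\,(\Delta_{s_1}\otimes\mathrm{id})\mathcal R^-(s_2).$$
As in the proof of (8), the product of the last two factors has block-diagonal part $1$ and conjugates $\Delta(T)$ to $\Theta$. By Lemma 1 over the field $\mathbb C((s_1^{-1}))((s_2^{-1}))$, it is the expansion of $J(s_1+s_2,s_2,0)$.

The second product is treated in the same way, using the second identity in (11) and the field $\mathbb C((s_2^{-1}))((s_1^{-1}))$.

**Part 3.** Let $V,V'$ be simple and finite-dimensional, and now let $\mathbf y,\mathbf y'$ denote their unshifted variables. A bar denotes division by the eigenvalue on $v\otimes v'$.

The operator $\overline{\mathcal R}(s)$ is an intertwiner fixing the generating vector $v\otimes v'$. So it is the expansion of $F_{\mathrm{op}}^{-1}F$. Facts 1 and 2 then give
$$\overline{\mathcal R^0}(s)=\frac{E_{12}}{E_{21}}=\frac{\Psi(\mathbf y'-s)}{\Psi'(\mathbf y+s)}\prod_{y,y'}\frac{s+y-y'+b_{ij}}{s+y-y'-b_{ij}},$$
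where $i,j$ are the colours of $y,y'$.

By Drinfeld's classification (see [GW, §3]), $\Psi_i(u)=P_i(u+d_i)/P_i(u)$ for monic polynomials $P_i$. Put $\widehat P_i(u)=\prod_{m=0}^{d_i-1}P_i(u+m)$, so that $\Psi_i(u)=\widehat P_i(u+1)/\widehat P_i(u)$. Define $\widehat P'_i$ in the same way for $V'$.

Since $2b_{ij}\in\mathbb Z$, the function $\gamma_{ij}(u)=\Gamma(u-b_{ij})/\Gamma(u+b_{ij})$ is rational. It satisfies
$$\frac{\gamma_{ij}(u)}{\gamma_{ij}(u+1)}=\frac{u+b_{ij}}{u-b_{ij}}.$$
Hence the invertible rational operator
$$H(s)=\widehat P'(\mathbf y+s)\;\widehat P(\mathbf y'-s+1)\prod_{y,y'}\gamma_{ij}(s+y-y')$$
satisfies $H(s)/H(s+1)=\overline{\mathcal R^0}(s)$.

The function $f(s)=H(s)/H(s+\frac12)$ tends to $1$ at infinity and satisfies $f(s)f(s+\frac12)=\overline{\mathcal R^0}(s)$. The series $\overline{\mathcal Q}(s)$ has the same two properties. Both have coefficients in the commutative image of $Y^0\otimes Y^0$, so they are equal by uniqueness. Thus

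$$\overline{\mathcal F}(s)=\frac{H(s)}{H(s+\frac12)}\;J(s,0),\tag{12}$$

which is rational. ∎
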